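# CONTROLLED DIFFUSION PROCESSES IN LIPSCHITZ DOMAINS WITHOUT BARRIERS

Claude

*Autonomous unpublished manuscript*

*Abstract.* The Lipschitz estimates and smooth approximations obtained by Dong and Krylov for value functions of degenerate controlled diffusions are extended to Lipschitz boundaries that admit no barrier. A one-sided condition is used near such a boundary, and an example shows that it cannot be omitted from the Lipschitz estimate.

This article concerns the value function $v$ of a possibly degenerate controlled diffusion stopped on leaving a domain. Dong and Krylov [3] proved that $v$ is Lipschitz in $x$ and in the data (Theorem 2.10 there) and Hölder-1/2 in $t$ (Theorem 2.13). They also showed that $v$ is within $N\delta$ of a smooth supersolution whose derivatives of order $m$ are $O(\delta^{1-m})$ (Theorem 2.17). All three results rest on a smooth barrier, that is, a function $\psi$ vanishing on the lateral boundary with $D_t\psi+L^\alpha\psi\le-1$ for every control $\alpha$. Later work on error bounds [11, 12] keeps this hypothesis. It fails already for a Wiener process near a reentrant corner.

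Our main results are Theorems 2.2, 2.6 and 3.1. On any part of the boundary, possibly all of it, we replace the barrier by the requirement that this part be Lipschitz and that the diffusion be transversal to it. Then $v$ may be only Hölder continuous at the boundary. Nevertheless, $v$ depends on the coefficients in a Lipschitz way, uniformly in the domain. The other estimates of [3] keep their orders, with a weight near the rough part of the boundary, and we also obtain Lipschitz dependence on the domain.

Near the rough part we need a linear bound, from one side only, for the difference between $v$ and its boundary data. Such a bound holds in the setting of Theorem 1.1 of [3] and under the supersolution condition of Fleming and Soner [4]. For a single diffusion with smooth lateral data it is not needed. Theorem 3.1 shows that without it, even with two controls and zero boundary data, interior Hölder continuity of any prescribed order can fail.

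Continuity of $v$ under weak conditions at the boundary is studied in [1, 4, 10]. The usual comparison of two trajectories driven by the same noise carries the boundary modulus of continuity into the interior, and so gives only a Hölder estimate here. Closest to our results are the interior estimates obtained by Krylov's method of quasiderivatives (see [9]), in particular those of Zhou [13, 14], who assumes nondegeneracy along the normal, a smooth boundary and smoother coefficients. From that method we take the idea of steering one trajectory by Girsanov's theorem. There the displacement is made tangent to the boundary. We steer it into a cone of inward directions, much like the cones of monotonicity in [2]. Theorem 2.6 uses Krylov's shaking of the coefficients [8], as does [3].

Section 1 contains the setting and the boundary estimates, Section 2 the positive results, and Section 3 the counterexamples.

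## 1. Boundary estimates and Bellman's principle

Fix $T>0$, $\lambda\ge0$, $K,K_1\ge1$ and $\ell_0\in(0,1]$. We write $h\in\mathrm{Lip}(K)$ if, on $\mathbb R^{d+1}$,
$$|h|\le K,\qquad |h(t,x)-h(s,y)|\le K(|x-y|+|t-s|^{1/2}).$$

Let $A$ be a separable metric space. We are given a $d\times d_1$ matrix $\sigma^\alpha(t,x)$, a vector $b^\alpha(t,x)$, and real $c^\alpha(t,x)\ge\lambda$ and $f^\alpha(t,x)$, all Borel and continuous in $(\alpha,x)$. They are bounded and Lipschitz in $x$, with constant $K$ for $\sigma,b$ and $K_1$ for $c,f$. Set
$$a=\sigma\sigma^*/2,\qquad L^\alpha=(a^\alpha)^{ij}D_{ij}+(b^\alpha)^iD_i-c^\alpha .$$
We are also given $\psi\in\mathrm{Lip}(K)$ and $g,g_1\in\mathrm{Lip}(K_1)$ with $|g-g_1|\le K_1\psi_+$. The domain, which need not be bounded or cylindrical, is
$$Q=\{(t,x):-1<t<T,\ \psi(t,x)>0\}.$$

A *policy* consists of a filtered probability space satisfying the usual conditions, a Wiener process $w_s$, and a progressively measurable $A$-valued process $\alpha_s$. For $t\in(-1,T]$ let
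$$dx_s=\sigma^{\alpha_s}(t+s,x_s)\,dw_s+b^{\alpha_s}(t+s,x_s)\,ds,\qquad x_0=x,$$
and let $\tau$ be the first exit time of $(t+s,x_s)$ from $Q$. We often omit the arguments $\alpha_s$ and $(t+s,x_s)$. With $\varphi_s=\int_0^sc\,du$, put
$$Y=\int_0^\tau e^{-\varphi_s}f\,ds+e^{-\varphi_\tau}g(t+\tau,x_\tau),\qquad v^\alpha(t,x)=EY,\qquad v=\sup v^\alpha,$$
where the supremum is over all policies. Thus $v=g$ outside $Q$.

**Assumption 1.1.** There is a closed set $S\subset\mathbb R^d$, with neighborhood $U=\{x:\operatorname{dist}(x,S)<\ell_0\}$, such that the following holds for all $\alpha\in A$ and $t\in(-1,T)$.

(i) Where $x\notin S$ and $0<\psi<\ell_0$, the functions $\psi$ and $g_1$ are of class $C^{1,2}$, and
$$D_t\psi+L^\alpha\psi\le-1,\qquad |D_tg_1+L^\alpha g_1|\le K_1 .$$

(ii) Where $x\in U$ and $|\psi|<\ell_0$,
$$|\sigma^\alpha(t,x)^*p|\ge\ell_0\qquad\text{for all }p\in C(t,x).$$
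Here $C(t,x)$ is the closed convex hull of the spatial gradients $D\psi(s,y)$ that exist at points with $|s-t|<\ell_0$ and $|y-x|<\ell_0$.

This assumption is in force throughout Sections 1 and 2.

**Remark 1.2.** The case $S=\varnothing$ covers the setting of Theorems 2.10, 2.13 and 2.17 of [3], for data bounded uniformly in $\alpha$. One extends the barrier by zero and takes for $g-g_1$ the function $g_2-g_1(T,\cdot)$ of [3], truncated at $\pm K_1\psi$.

If $S=\mathbb R^d$, there is no barrier at all. For example, let $Q$ be a cylinder over a bounded Lipschitz domain, and let $\psi$ be the truncated signed distance. Then (ii) holds for small $\ell_0$ if every boundary point has a neighborhood in which the domain is a Lipschitz epigraph in a direction $e$ with $|\sigma^{\alpha*}p|\ge\mathrm{const}\,|p\cdot e|$ for all $p$ and $\alpha$. No noise is needed in the other directions.

By $N$ and $\nu$ we denote large and small positive constants depending only on $K,K_1,\ell_0,d,d_1$. A constant is *structural* if it does not depend on $K_1$. We write $dX_s\preceq h_s\,ds$ if $X_s-\int_0^sh_u\,du$ is a local supermartingale.

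Take a smooth $\omega(x)\in[0,1]$ with $|D^2\omega|\le N$ that equals $0$ where $\operatorname{dist}(x,S)\le\ell_0/4$ and $1$ where $\operatorname{dist}(x,S)\ge\ell_0/2$. Then $|D\omega|\le N\sqrt\omega$. Let $h^{(\ell)}$ be the mollification of $h$ with radius $\ell$ in $x$ and $\ell^2$ in $t$. Set
$$\rho=\psi+\omega,\qquad \rho_\ell=\psi^{(\ell/(2K))}+\omega,$$
so that $|\rho_\ell-\rho|\le\ell$.

Choose a nonnegative $\chi\in C_0^\infty(2,10)$ equal to $1$ on $[3,9]$. On $\{\rho>0\}$ define
$$r=\sum_{\ell=2^k,\ k\in\mathbb Z}\ell\,\chi(\rho_\ell/\ell),\qquad \tilde g(t,x)=g^{(r(t,x))}(t,x).$$
Only terms with $\ell<\rho<11\ell$ can be nonzero, and the term with $4\ell\le\rho<8\ell$ equals $\ell$. Hence, with structural constants in the first line,
$$\nu\rho\le r\le N\rho,\qquad |Dr|\le N,\qquad |D_tr|+|D^2r|\le N/r,\tag{1.1}$$
$$|\tilde g-g|\le Nr,\qquad |D\tilde g|\le N,\qquad |D_t\tilde g|+|D^2\tilde g|\le N/r.\tag{1.2}$$

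**Lemma 1.3.** *There are structural constants $\beta,r_0,\nu\in(0,1)$ and a continuous function $\Psi$ on $Q$, with $\nu r^\beta\le\Psi\le r^\beta/\nu$, that have the following property. If $dx_s=\sigma^{\alpha_s}(t+s,x_s)\,dw_s+b_s\,ds$ and $|b_s|\le K+r_0/r$, then before the exit from $Q$*
$$d\Psi\preceq-\nu r^{\beta-2}I_{r<r_0}\,ds,\qquad d\sqrt\Psi\preceq-\nu r^{\beta/2-2}I_{r<r_0}\,ds.\tag{1.3}$$
*Moreover, $x\in U$ and $\psi<\ell_0$ at the points of $Q$ where $r<r_0$.*

*Proof.* Below, $\ell$ and $\ell_1$ are powers of two. By Assumption 1.1(ii) and the bound on $D\omega$, there is $\ell_1\le1/(2K)$ such that $|\sigma^*D\rho_\ell|\ge\ell_0/2$ in $Q\cap\{\rho\le8\ell\}$ for all $\ell\le\ell_1$. On this set $-1\le\rho_\ell/\ell\le9$. Put
$$h(u)=1-e^{-\Lambda(u+2)},\qquad \Psi_\ell=\ell^\beta h(\rho_\ell/\ell).$$
For a large structural $\Lambda$, on the same set,
$$D_t\Psi_\ell+a^{ij}D_{ij}\Psi_\ell+\ell^{-1}|D\Psi_\ell|\le\ell^{\beta-2}h'\,(N-\Lambda\ell_0^2/8)\le-\nu\ell^{\beta-2}.\tag{1.4}$$

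Now fix $\beta\in(0,1)$ with $2^\beta h(5)<h(6)$. Let $\Psi$ be the minimum of the constant $(2\ell_1)^\beta h(5)$ and of all $\Psi_\ell$ with $\rho/8\le\ell\le\ell_1$. If $7\ell\le\rho\le8\ell$, then $\Psi_\ell>(2\ell)^\beta h(5)$, and the latter number either is that constant or is at least $\Psi_{2\ell}$. So no function attains the minimum near the place where it leaves the list. Therefore $\Psi$ is locally the minimum of finitely many smooth functions.

Clearly $\nu\rho^\beta\le\Psi\le\rho^\beta$. It follows that $\Psi_\ell$ can attain the minimum only if $\rho/8\le\ell\le N\rho$, and the constant only if $\rho\ge\nu$. For small $r_0$, every minimizing $\ell$ thus satisfies $K+r_0/r\le1/\ell$, and the constant is not minimizing where $r<r_0$. The first inequality in (1.3) follows from (1.4) and Tanaka's formula, and the second from the concavity of the square root. The last assertion holds for small $r_0$ by (1.1). $\square$

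Let $Y_s$ be the right-continuous version of $E(Y\mid\mathcal F_s)$. Define the remaining payoff $J_s$, $s\le\tau$, by
$$Y_s=\int_0^se^{-\varphi_u}f\,du+e^{-\varphi_s}J_s .$$
In particular, $J_\tau=g(t+\tau,x_\tau)$.

**Lemma 1.4.** *If $\lambda\ge1$, then for every policy $|J_s-g|\le N\psi\rho^{\beta-1}$ for $s<\tau$. In particular, $|v-g|\le N\psi\rho^{\beta-1}$ in $Q$.*

*Proof.* Since $\lambda\ge1$, we have $|J|\le N$. We argue conditionally on $\mathcal F_s$.

First let $\operatorname{dist}(x_s,S)\le\ell_0/4$, so that $\psi=\rho$ at time $s$. We may assume that $r<r_0$ there. Let $\gamma$ be the next exit time from $Q\cap\{r<r_0\}$. At time $\gamma$ either $J=g$ or $r=r_0$, and in both cases $|J-\tilde g|\le N\rho^\beta$. (We put $\tilde g=g$ where $\rho=0$.) Itô's formula for $\tilde g$, (1.2) and Lemma 1.3 give
$$|J_s-\tilde g|\le NE\Big(\int_s^\gamma r^{-1}du+\rho^\beta(t+\gamma,x_\gamma)\,\Big|\,\mathcal F_s\Big)\le N\rho^\beta(t+s,x_s).$$

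Now let $\operatorname{dist}(x_s,S)>\ell_0/4$. We may assume that $\psi<\ell_0$ at time $s$. In $Q\cap\{\psi<\ell_0,\ |x-x_s|<\ell_0/4\}$ the function $B=\psi+\nu|x-x_s|^2$ satisfies $D_tB+L^\alpha B\le-1/2$ if $\nu$ is small. On exit from this set, $|J-g_1|\le NB$. Itô's formula for $g_1\pm NB$ yields $|J_s-g_1|\le N\psi(t+s,x_s)$. This suffices because $\rho$ is bounded. $\square$

**Lemma 1.5.** *The function $v$ is continuous, and it does not change if the filtered probability space and $w$ are fixed. For every policy,*
$$R_s=\int_0^{s\wedge\tau}e^{-\varphi_u}f\,du+e^{-\varphi_{s\wedge\tau}}v(t+s\wedge\tau,x_{s\wedge\tau})$$
*is a supermartingale. Consequently, for every stopping time $\gamma\le\tau$,*
$$v^\alpha(t,x)\le ER_\gamma\le v(t,x).\tag{1.5}$$

*Proof.* We will use the following substitution several times:
$$c\to c+\mu,\qquad (f,g,g_1)\to e^{-\mu(T-t)_+}(f,g,g_1),\qquad \mu\ge0.\tag{1.6}$$
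It multiplies $v$ by $e^{-\mu(T-t)}$ and preserves our assumptions with a larger $K_1$. So we may assume that $\lambda\ge1$.

Let $\zeta_k=(2-k\psi)_+\wedge1$. Let $v_{k,n}$ be the value function in the whole space with horizon $T$ and data $\sigma$, $b$, $c+n\zeta_k$, $f+n\zeta_kg$, $g$. In the whole space, with bounded data that are Lipschitz in $x$, the continuity of the value function, its independence of the probability space and the supermartingale property are classical [7, Chapter 3].

A payoff in this problem is the original payoff with $\tau$ replaced by $\vartheta$, the minimum of $T-t$ and a killing time of intensity $n\zeta_k$. Let $\tau_k$ be the exit time from $Q\cap\{\psi>2/k\}$. Then $\vartheta\ge\tau_k$. Lemma 1.4 with $f=1$ and $g=g_1=0$ shows that $E(\tau-\tau_k)\to0$ as $k\to\infty$. For fixed $k$ we have $E(\vartheta-\tau)_+\to0$ as $n\to\infty$, because $\zeta_k=1$ where $\psi\le1/k$ and $\sigma,b$ are bounded.

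Both limits are uniform in the policy and the starting point. Hence $v_{k,n(k)}\to v$ uniformly for suitable $n(k)$. There is no killing before $\tau_k$, and $\tau_k\uparrow\tau$, so the three properties pass to the limit. $\square$

## 2. Continuity of $v$ and smooth supersolutions

Consider a second problem, marked by hats, that satisfies the same assumptions with the same $A$, $S$ and constants. Let $\varepsilon,\varepsilon'\ge0$ be such that
$$|h-\hat h|\le\varepsilon\quad\text{for }h=\sigma,b,c,f,g,g_1,\qquad |\psi-\hat\psi|\le\varepsilon' .$$
We denote its trajectory starting at $(t,y)$ by $y_s$, and set $\kappa=1-\beta/2$.

The next lemma matches a trajectory that runs until its exit with one that is stopped slightly before its exit.

**Lemma 2.1.** *There is a structural constant $M\ge1$ such that the following holds if $\lambda\ge M$ and $\varepsilon'>0$. Let $(t,x)\in Q$, $y\in\mathbb R^d$ and*
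$$\Delta=\varepsilon+(|x-y|+\varepsilon')\rho^{-\kappa}(t,x).$$
*Given a policy for either problem, there are a policy for the other one and a stopping time $\gamma\le\hat\tau$ such that*
$$\Big|v^\alpha(t,x)-\hat E\Big[\int_0^\gamma e^{-\hat\varphi_s}\hat f\,ds+e^{-\hat\varphi_\gamma}\hat g(t+\gamma,y_\gamma)\Big]\Big|\le N\Delta,\tag{2.1}$$
$$\hat E\,e^{-\hat\varphi_\gamma}\hat\psi_+(t+\gamma,y_\gamma)I_{t+\gamma<T}\le N\Delta.\tag{2.2}$$

*Proof. Step 1: a smooth upper bound for $\psi(t,x)-\hat\psi(t,y)$.* Put
$$\xi=x-y,\qquad q_1=(|\xi|^2+\varepsilon'^2)^{1/2},\qquad q=(q_1^2+\varepsilon^2)^{1/2},$$
$$\Phi(t,x,\zeta)=\sup\{D\psi(s,z)\cdot\zeta:\ |s-t|<\ell_0/2,\ |z-x|<\ell_0/2\}.$$
The function $\Phi$ is convex and positively homogeneous in $\zeta$. Let $F$ be its mollification in all variables with a product of even kernels of radius $\theta\le\ell_0/4$. Define
$$\eta(t,x,y)=\varepsilon'+q_1F(t,x,\xi/q_1).$$
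Then $|\eta|\le Nq_1$, and by Jensen's inequality
$$\eta\ge\psi(t,x)-\hat\psi(t,y)\qquad\text{if }|\xi|<\ell_0/4.\tag{2.3}$$

We have $D_\zeta F\in C(t,x)$, and Euler's identity gives $|F-\zeta\cdot D_\zeta F|\le K\theta$. So the gradient $D_x\eta$, taken at fixed $y$, lies within $N(\theta+q_1/\theta)$ of $C(t,x)$. Set $\mu=\sigma^*(t,x)D_x\eta$. We can therefore choose a structural $\theta$, and then a structural $\nu_0<\ell_0/4$, so that in $Q$
$$|\mu|\ge\ell_0/2\qquad\text{if }r(t,x)<r_0\text{ and }q\le\nu_0.\tag{2.4}$$
For $q\le\nu_0$ we also have $|\mu|\le N$ and, viewing $\eta$ as a function of $(t,x,\xi)$,
$$|D_t\eta|+|D_x\eta|+|D_x^2\eta|\le Nq_1,\quad |D_\xi\eta|+|D_xD_\xi\eta|\le N,\quad |D^2_\xi\eta|\le N/q_1.\tag{2.5}$$

*Step 2: the coupling.* From now on $r=r(t+s,x_s)$. Both trajectories use the same process $\alpha_s$. They are driven by $w$ and $\hat w$, where
$$d\hat w_s=dw_s+\pi_s\,ds,\qquad \pi_s=\Lambda\eta_+r^{-2}\mu\,I_{s<\gamma}.$$
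Here $\gamma$ is the first time at which one of the trajectories leaves its domain or one of the following holds:
$$q\ge\nu_1,\qquad \eta\ge\nu_1r,\qquad r^\beta\le\Delta .$$
The structural constant $\Lambda$ will be chosen below. Given $\Lambda$, we take $\nu_1\le\nu_0$ so small that
$$|\pi|+|\sigma\pi|\le r_0/r.\tag{2.6}$$

Before $\gamma$, the drift $\pi$ is a bounded, locally Lipschitz function of $(x_s,y_s)$. Thus the system can be solved whichever of $w,\hat w$ is the given Wiener process. Girsanov's theorem supplies the missing measure. We obtain equivalent measures $P$ and $\hat P$, equal on $\mathcal F_0$, under which $w$ and $\hat w$ respectively are Wiener processes.

We work under $\hat P$ on $[0,\gamma]$. Then $y_s$ has its own drift, while $x_s$ has the additional drift $-\sigma\pi$. Apart from that term, the coefficients of $\xi_s=x_s-y_s$ are bounded by $Nq$. By (2.5), the diffusion coefficient of $\eta$ is at most $Nq$, and its drift is $-\mu\cdot\pi+O(q^2/q_1)$. Hence
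$$d\eta_+^2\preceq(Nq^2-2\Lambda|\mu|^2\eta_+^2r^{-2})\,ds .$$
By (1.1) and (2.6), the drift of $r^{\beta-2}$ is at most $Nr^{\beta-4}$ and its diffusion coefficient is at most $Nr^{\beta-3}$. Therefore
$$d(\eta_+^2r^{\beta-2})\preceq\big[N_1q^2r^{\beta-2}+(N_1-2\Lambda|\mu|^2)\eta_+^2r^{\beta-4}\big]ds,$$
where $N_1$ is structural and independent of $\Lambda$. Fix $\Lambda=2(N_1+2)/\ell_0^2$. We also have
$$dq^2\preceq N(q^2+q\eta_+r^{-2})\,ds\le(Nq^2r^{-\beta}+\eta_+^2r^{\beta-4})\,ds .$$

Let $V=q^2+\eta_+^2r^{\beta-2}$, so that $V_0\le N\Delta^2$. Use (2.4) where $r<r_0$, and $\eta_+^2r^{\beta-4}\le NV$ elsewhere. Since $r$ is bounded and $\beta<1$, we get a structural $N_0$ with
$$dV\preceq(N_0r^{\beta-2}V-\eta_+^2r^{\beta-4})\,ds .$$
Put $\Gamma_s=N_0\int_0^sr^{\beta-2}du$. For every stopping time $\gamma'\le\gamma$,
$$\hat E\Big[e^{-\Gamma_{\gamma'}}V_{\gamma'}+\int_0^{\gamma'}e^{-\Gamma_s}\eta_+^2r^{\beta-4}ds\Big]\le N\Delta^2.\tag{2.7}$$

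Since $r^{\beta/2-2}$ dominates $r^{\beta-2}$ as $r\to0$, there is a structural $M\ge1$ such that, with $\nu$ from (1.3),
$$(N_0r^{\beta-2}-M)(1+\sqrt\Psi)-\nu r^{\beta/2-2}I_{r<r_0}\le-r^{\beta-2}.$$
Lemma 1.3 applies by (2.6). Considering $(1+\sqrt\Psi)e^{\Gamma_s-Ms}$, we find
$$\hat E\Big[e^{\Gamma_{\gamma'}-M\gamma'}+\int_0^{\gamma'}e^{\Gamma_s-Ms}r^{\beta-2}ds\Big]\le N.\tag{2.8}$$
By the Cauchy–Schwarz inequality, $\hat Ee^{-M\gamma'/2}V_{\gamma'}^{1/2}\le N\Delta$. Taking $\gamma'=\gamma$ and $\gamma'=s\wedge\gamma$ gives
$$\hat E\Big[e^{-M\gamma}V_\gamma^{1/2}+\int_0^\gamma e^{-Ms}V_s^{1/2}ds\Big]\le N\Delta.\tag{2.9}$$

*Step 3: the cost of changing the measure.* Decompose the bounded $P$-martingale $Y_s$ as $dY_s=e^{-\varphi_s}z_s\,dw_s+dm_s$, where $m$ is orthogonal to $w$. Then $m$ is also a local martingale under $\hat P$.

Let $H=J-\tilde g$ and $z'=z-\sigma^*D\tilde g$. By Lemma 1.4, $|H|\le Nr^\beta$. By (1.2) and (2.6),
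$$dH=z'\,d\hat w+e^{\varphi}dm+h\,ds,\qquad |h|\le N(1+|z'|)/r .$$
The quadratic variation of $m$ contributes a nonnegative term to $H^2$. So the drift of $H^2r^{-\beta}$ is at least
$$r^{-\beta}\big(|z'|^2-N|H|(1+|z'|)r^{-1}-NH^2r^{-2}\big)\ge\tfrac14r^{-\beta}|z|^2-Nr^{\beta-2}.$$
The process $H^2r^{-\beta}$ is bounded by $N$. Multiplying it by $e^{\Gamma_s-Ms}$ and using (2.8), we obtain
$$\hat E\int_0^\gamma e^{\Gamma_s-Ms}|z|^2r^{-\beta}ds\le N.$$
Now $|z||\pi|\le N(|z|r^{-\beta/2})(\eta_+r^{\beta/2-2})$ and $\varphi_s\ge Ms$. Together with (2.7), the Cauchy–Schwarz inequality yields
$$|v^\alpha(t,x)-\hat EY_\gamma|=\Big|\hat E\int_0^\gamma e^{-\varphi_s}z\cdot\pi\,ds\Big|\le N\Delta.\tag{2.10}$$

*Step 4: the time $\gamma$.* If $t+\gamma=T$, then $J_\gamma=g$. We claim that otherwise, at time $\gamma$,
$$|J-g|+\psi\le N(V^{1/2}+\Delta).\tag{2.11}$$
If $\gamma=\tau$, the left side is zero. If not, it is at most $N\psi r^{\beta-1}\le Nr^\beta$ by Lemma 1.4, which settles the cases $q\ge\nu_1$ and $r^\beta\le\Delta$. In the remaining cases $\eta\ge\nu_1r$ or $\hat\psi(t+\gamma,y_\gamma)\le0$. Then $\psi\le N\eta_+$, by (1.1) or by (2.3). Hence $\psi r^{\beta-1}\le N\eta_+r^{\beta/2-1}\le NV^{1/2}$, and (2.11) is proved.

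Since $\hat\psi(t+\gamma,y_\gamma)\le\psi+Nq$, estimate (2.2) follows from (2.11) and (2.9). Next, $|e^{-\varphi_s}-e^{-\hat\varphi_s}|\le Ne^{-Ms}\int_0^sq\,du$. So $Y_\gamma$ differs from the bracket in (2.1) by at most
$$N\int_0^\gamma e^{-Ms}q\,ds+Ne^{-M\gamma}(V_\gamma^{1/2}+\Delta).$$
Thus (2.1) follows from (2.9) and (2.10). $\square$

For $\delta\ge0$ define
$$\mathcal E(t)=e^{(T-t)(M-\lambda)_+},\qquad W_\delta(t,x)=\begin{cases}(\psi_+(t,x)+\delta)^{-\kappa},&x\in U,\\ 1,&x\notin U,\end{cases}\qquad W=W_0.$$

**Theorem 2.2.** *Suppose that, for one choice of sign common to both problems,*
$$\pm(v-g)\le K_1(\psi+\varepsilon),\qquad \pm(\hat v-\hat g)\le K_1(\hat\psi+\varepsilon)\tag{2.12}$$
*at those points of $Q$ and $\hat Q$, respectively, for which $x\in U$. Then for all $(t,x)\in Q$ and $y\in\mathbb R^d$,*
$$|v(t,x)-\hat v(t,y)|\le N\mathcal E(t)\big[\varepsilon+(|x-y|+\varepsilon')W(t,x)\big].\tag{2.13}$$
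*If the first inequality in (2.12) holds with $\varepsilon=0$, then for $(t,x),(s,x)\in Q$ with $0\le s-t\le1$,*
$$|v(t,x)-v(s,x)|\le N\mathcal E(t)W(s,x)(s-t)^{1/2}.\tag{2.14}$$

In particular, if $\psi=\hat\psi$, then $|v-\hat v|\le N\mathcal E\varepsilon$ in all of $Q$, with no weight. For $S=\varnothing$, condition (2.12) is void and $W=1$, so we recover the estimates of Theorems 2.10 and 2.13 of [3].

*Proof.* Since $M$ is structural, the substitution (1.6) with $\mu=(M-\lambda)_+$ lets us assume that $\lambda\ge M$ and $\mathcal E=1$. We may also assume that $\varepsilon'>0$. By Lemma 1.4, (2.12) holds throughout the two domains with $N$ in place of $K_1$. So Lemma 2.1 gives
$$\pm\big(\hat E\hat R_\gamma-v^\alpha(t,x)\big)\le N\Delta .$$
For the lower sign, start from an arbitrary policy of the first problem and use $\hat E\hat R_\gamma\le\hat v(t,y)$. For the upper sign, start from an arbitrary policy of the second problem and use $\hat v^\alpha(t,y)\le\hat E\hat R_\gamma$ and $v^\alpha\le v$. In both cases
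$$\pm(\hat v(t,y)-v(t,x))\le N\Delta .$$
As $\rho^{-\kappa}\le W$, this is one half of (2.13).

For the other half we may assume that $|x-y|\le\ell_0/2$, since $v$ and $\hat v$ are bounded. Then $\omega(y)=1$ if $x\notin U$. If $\hat\psi(t,y)\ge\psi(t,x)/2$, then $\hat\rho^{-\kappa}(t,y)\le2W(t,x)$, and we interchange the two problems. Otherwise $\psi(t,x)\le2(K|x-y|+\varepsilon')$, and Lemma 1.4 gives
$$|v-g|(t,x)+|\hat v-\hat g|(t,y)\le N\psi(t,x)W(t,x).$$
This proves (2.13).

To prove (2.14), use (1.5) with $\gamma=(s-t)\wedge\tau$. We have
$$|v(t+\gamma,x_\gamma)-v(s,x)|\le NW(s,x)\big(|x_\gamma-x|+(s-t)^{1/2}\big).$$
If $\gamma=s-t$, this is (2.13) for two identical problems. If $\gamma<s-t$, then $\psi(s,x)\le K(|x_\gamma-x|+(s-t)^{1/2})$, and it follows from Lemma 1.4. Finally, $E|x_\gamma-x|\le N(s-t)^{1/2}$, and the running payoff and the discounting contribute at most $N(s-t)$. $\square$

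The next assumption is stated in terms of the data alone.

**Assumption 2.3.** Either $S=\varnothing$, or $g_1$ is of class $C^{1,2}$ in $(-1,T)\times\mathbb R^d$ with derivatives bounded by $K_1$, and one of the following holds there:

(a) $g\ge g_1$, and $D_tg_1+L^\alpha g_1+f^\alpha\ge0$ for some fixed $\alpha\in A$;

(b) $g\le g_1$, and $D_tg_1+L^\alpha g_1+f^\alpha\le0$ for all $\alpha\in A$;

(c) $A$ consists of one point.

Maximizing and minimizing the expected exit time fall under (a) and (b), respectively.

**Corollary 2.4.** *If both problems fall under the same case of Assumption 2.3, then (2.13) and (2.14) hold.*

*Proof.* Itô's formula gives $v\ge g_1$ in case (a) and $v\le g_1$ in case (b). Either inequality implies (2.12). In case (c), $v$ is the sum of the value functions in which $(f,g,g_1)$ is replaced by
$$(f+N,\ g\vee g_1,\ g_1)\qquad\text{and}\qquad(-N,\ (g-g_1)\wedge0,\ 0).\tag{2.15}$$
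For large $N$ these satisfy (a) and (b). $\square$

**Remark 2.5.** If the controller may also stop at any time $\vartheta$ and collect $g$, then (2.13) holds without (2.12). Indeed, the proofs of Lemma 1.4 and of (2.1) remain valid with $\tau\wedge\vartheta$ in place of $\tau$, and the expectation in (2.1) is then an admissible payoff of the second problem.

For $\delta\in(0,1]$, let $Q(\delta)$ be the set of $(t,x)\in Q$ with $t\ge0$ such that either $x\in S$, or $\psi>0$ on $[t-\delta^2,t]\times\{y:|y-x|\le\delta\}$. If $S=\mathbb R^d$, this is all of $Q\cap\{t\ge0\}$. The *shaken* coefficients are
$$(\sigma,b,c,f)^{(\alpha,u,z)}(t,x)=(\sigma,b,c,f)^\alpha(t+\delta^2u,x+\delta z),\qquad 0\le u\le1,\quad |z|\le1 .$$

**Theorem 2.6.** *Let Assumption 2.3 hold, and let $\sigma^\alpha,b^\alpha\in\mathrm{Lip}(K)$ and $c^\alpha,f^\alpha\in\mathrm{Lip}(K_1)$. Suppose that Assumption 1.1(i) also holds for the shaken coefficients. Then there is an infinitely differentiable function $u^\delta$ on $[0,T]\times\mathbb R^d$ such that*
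$$D_tu^\delta+L^\alpha u^\delta+f^\alpha\le0\qquad\text{in }Q(\delta)\text{ for all }\alpha\in A,\tag{2.16}$$
*and, on $[0,T]\times\mathbb R^d$, for $m=2k+l\ge1$,*
$$|u^\delta-v|\le N\mathcal EW_\delta\,\delta,\qquad |D_t^kD_x^lu^\delta|\le N(m)\,\mathcal EW_\delta\,\delta^{1-m}.\tag{2.17}$$
*The structural constants $\kappa<1$ and $M$ may be larger here than in Theorem 2.2.*

The hypothesis on the shaken coefficients corresponds to Assumption 2.15(i) of [3]. It is void if $S=\mathbb R^d$.

*Proof.* We may assume that $\lambda\ge M$. We may also assume that $\delta\le\delta_0$ for a small structural $\delta_0$, since $u^{\delta_0}$ serves for larger $\delta$. Case (c) reduces to (a) and (b): add the functions constructed for the two problems in (2.15).

Take as the second problem the one with the shaken coefficients, the same $g$ and $g_1$, and
$$\hat\psi=\psi+3K\delta(1-\omega).$$
Regard the original coefficients as functions of $(\alpha,u,z)$ as well. Both problems satisfy Assumption 1.1 with $2K$, $\ell_0/4$ and $\{x:\operatorname{dist}(x,S)\le\ell_0/2\}$ in place of $K$, $\ell_0$ and $S$. We can take $\varepsilon=\varepsilon'=N\delta$. In case (a) we have $\hat v\ge g_1$. In case (b) the shaken expression $D_tg_1+Lg_1+f$ is at most $N\delta$, so $\hat v\le g_1+N\delta$. Thus Theorem 2.2 applies.

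We claim that for $0\le t\le T$, $t-\delta^2\le s\le t$ and $|y-x|\le\delta$,
$$|\hat v(s,y)-v(t,x)|\le N\delta W_\delta(t,x).\tag{2.18}$$
By continuity we may take $t<T$. If $\psi(t,x)>2K\delta$, then $\psi(s,x)\ge\psi(t,x)/2$, and (2.18) follows from (2.13) and (2.14). Otherwise both $\psi(t,x)$ and $\hat\psi(s,y)$ are at most $N\delta$, and it follows from Lemma 1.4.

Let $\zeta\ge0$ be smooth, with unit integral and support in $(0,1)\times\{|z|<1\}$. Put
$$u^\delta(t,x)=\int\hat v(t-\delta^2u,x-\delta z)\,\zeta(u,z)\,du\,dz .$$
Then (2.17) follows from (2.18), because the derivatives of $\zeta$ have integral zero.

Finally, fix $(t,x)\in Q(\delta)$, and let $x_s$ correspond to a constant control $\alpha$. For every $(u,z)$, the process $(t+s-\delta^2u,\ x_s-\delta z)$ is a trajectory of the second problem with the constant control $(\alpha,u,z)$. All these trajectories stay in $\hat Q$ up to a common positive stopping time. Apply Lemma 1.5 to each of them and integrate against $\zeta$. We find that
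$$\int_0^se^{-\varphi_{s'}}f^\alpha\,ds'+e^{-\varphi_s}u^\delta(t+s,x_s)$$
is a supermartingale up to that time. Since the coefficients are continuous, Itô's formula gives (2.16). $\square$

## 3. The role of the assumptions

By Corollary 2.4, a single diffusion with smooth lateral data needs no one-sided condition. We now show that the same statement is false for controlled diffusions. The construction uses the known fact that a controlled martingale can be concentrated near a point (see [6]), and a sign-flipping argument familiar from the random-cluster representation [5].

**Theorem 3.1.** *For every $\theta>0$ there is a problem in a cylinder over a Lipschitz epigraph in $\mathbb R^3$ with the following properties. There are two controls, $\sigma$ does not depend on $x$, $b=c=g=g_1=0$, and $f=\arctan x^1$. Assumption 1.1 holds with $S=\mathbb R^3$. At some point of $Q$, the function $v$ is not Hölder continuous in $x$ with exponent $\theta$.*

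*Proof. The data.* Take $\Lambda\ge10$, and for $k\ge1$ put
$$r_k=\Lambda^{-k},\qquad t_k=\sum_{j\ge k}r_j^2,\qquad I_k=[t_{k+1},t_k),\qquad T=t_1+r_1^2 .$$
Let $i(k)=1$ for odd $k$ and $i(k)=2$ for even $k$. Take $A=\{1,1/\Lambda\}$ and $\sigma=\operatorname{diag}(\sigma_1,\sigma_2,\sigma_3)$. For $i=1,2$, let $\sigma_i=1$ on the intervals $I_k$ with $i(k)=i$, and $\sigma_i=0$ otherwise. Let $\sigma_3=\alpha$ for $t<0$ and $\sigma_3=1/\Lambda$ for $t\ge0$.

Let $\chi\ge0$ be Lipschitz, equal to $1$ on $[-1/4,1/4]$ and to $0$ outside $(-1/2,1/2)$. Define
$$h_k=10r_k\,\chi\Big(\frac{|x^{i(k)}|}{r_k}-1\Big)\chi\Big(\frac{|x^{i(k+1)}|}{2r_{k+1}}-\frac74\Big),\qquad h=\sum_kh_k,$$
$$\psi=x^3+|x^1|+|x^2|-h\,I_{x^1x^2<0},$$
and truncate $\psi$ at $\pm1$. The $h_k$ are uniformly Lipschitz, have disjoint supports and vanish near $\{x^1x^2=0\}$. So $\psi$ is Lipschitz. Near the boundary every $p\in C(t,x)$ has $p^3=1$, and therefore $|\sigma^*p|\ge1/\Lambda$. Thus Assumption 1.1 holds for small $\ell_0$.

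We start at time $-t_1$ and index trajectories by the true time. First,
$$v(-t_1,0,0,r_1)=0.\tag{3.1}$$
Indeed, $x^1=x^2=0$ until time $0$. After that the control has no effect, and the map $(x^1,x^2)\to-(x^1,x^2)$ preserves the law and the domain while changing the sign of $f$.

*A policy.* Now let $n$ be even and start at $x=(\tfrac72r_{n+1},0,r_1)$. On each interval $-I_k$, $k\le n$, use $\alpha=1$ until $x^3$ hits $r_{k+1}$. At all other times use $\alpha=1/\Lambda$. The three coordinates are then independent.

Condition on the paths of $|x^1|$, $|x^2|$ and $x^3$. The signs of the excursions of $x^1$ and $x^2$ from zero are independent and symmetric, except that the initial excursion of $x^1$ is positive. Call an excursion of $x^1$ and an excursion of $x^2$ *linked* if, at some time not later than $u$ that belongs to both,
$$0<x^3+|x^1|+|x^2|\le h .$$
The trajectory is alive at time $u$ exactly when $x^3+|x^1|+|x^2|$ has stayed positive and all linked excursions have equal signs.

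Let $B_u$ be the event that a chain of links joins the excursion of $x^1$ containing $u$ to the initial one. On $B_u$, survival forces $x^1_u>0$. Off $B_u$, reverse the signs of the excursion containing $u$ and of all excursions joined to it. This preserves survival and the conditional law, and changes the sign of $x^1_u$. Hence
$$E[f(x_u);\text{ alive at }u]=E[\,|f(x_u)|;\text{ alive at }u,\ B_u]\ge0.\tag{3.2}$$

*A favorable event.* Let $G$ be the intersection of the following $2n+2$ events.

- For $k=1,\dots,n$: during $-I_k$, the coordinate $x^3$ hits $r_{k+1}$ and then stays within $r_{k+1}/2$ of it.
- During $[-t_{n+1},t_{n+1}]$, no coordinate moves by more than $r_{n+1}/2$.
- For $k=n,\dots,1$: during $I_k$, the coordinate $x^3$ moves by at most $r_{k+1}/2$, while $x^{i(k)}$ stays above $-r_k/2$ and ends in $[3r_k,4r_k]$.
- During $[t_1,T]$, the coordinate $x^3$ moves by at most $r_2/2$.

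If the preceding events have occurred, then $x^3\in[r_k/2,3r_k/2]$ at the beginning of $-I_k$. Likewise, at the beginning of $I_k$,
$$|x^{i(k)}|\le r_k/4,\qquad 3r_{k+1}\le x^{i(k+1)}\le4r_{k+1},\qquad |x^3|\le2r_{k+1}.$$
By Brownian scaling, each event has conditional probability at least $p_0$, where $p_0>0$ is an absolute constant. So $P(G)\ge p_0^{2n+2}$.

When $x^{i(k+1)}\in[3r_{k+1},4r_{k+1}]$, the only term of $h$ that can be nonzero is $h_k$, and it enters $\psi$ only if $x^{i(k)}<-r_k/2$. It follows that on $G$ the trajectory survives until $T$.

On $G$, at the last time in $I_k$ at which $x^{i(k)}=r_k$, we have $h=10r_k$. So the excursion of $x^{i(k+1)}$ containing $t_{k+1}$ is linked to the excursion of $x^{i(k)}$ containing $t_k$. Therefore $G\subset B_u$ for $u\in[t_1,T)$, and (3.2) gives
$$v(-t_1,\tfrac72\Lambda^{-n-1},0,r_1)\ge p_0^{2n+2}\,r_1^2\arctan(3r_1).$$
Choose $\Lambda$ so that $\Lambda^\theta p_0^2>1$. Comparing with (3.1) and letting $n\to\infty$ proves the theorem. $\square$

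In this example $\sigma$ is discontinuous in $t$, as both Theorem 2.2 and Theorem 2.10 of [3] allow. We do not know whether a similar example exists under the time regularity assumed in Theorem 2.6.

**Example 3.2.** The other features of Theorem 2.2 are needed even without control. Let $d=2$, $f=1$ and $b=c=g=0$.

(i) *The weight cannot be omitted.* For a planar Wiener process in a sector of angle $3\pi/2$, the function $v$ is of order $|x|^{2/3}$ on the bisector near the vertex. In particular, no Lipschitz barrier exists, although Theorems 2.2 and 2.6 apply.

(ii) *The convex hull in Assumption 1.1(ii) cannot be omitted.* Let $dx^1=dw$, $dx^2=0$, and $\psi=x^2+|x^1|$ near the boundary. Then $|\sigma^*D\psi|=1$ almost everywhere there. Yet $v(t,1,x^2)=T-t$ for $x^2>0$, while $v(t,1,0)<T-t$.

(iii) *A Hölder boundary is not enough.* For the process in (ii) and the domain $x^1>|x^2|^\theta$ with $0<\theta<1$, we have $v=F(t,x^1-|x^2|^\theta)$, where $F$ has a positive derivative in its second argument. So $v$ is not locally Lipschitz.
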